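\documentclass[11pt,a4paper]{article}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage{times}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{\,{\rm d}}
\numberwithin{equation}{section}

\begin{document}
\title{{\Large A concavity approach for a priori bounds in semilinear planar elliptic systems}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short and elementary proof of the a priori bounds of Baldelli, Mancini and Romani for Hamiltonian elliptic systems in the unit disc with critical growth in the sense of Brezis--Merle. The proof rests on the concavity of radial solutions as functions of $\log(1/|x|)$, and needs neither a blow-up analysis nor a Liouville-type theorem. It also shows that most of the original assumptions can be dropped. With a small modification, it yields the same bounds in every smooth bounded planar domain.
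\end{abstract}

\section{Introduction}
This note is concerned with nonnegative solutions of the Hamiltonian system
\begin{equation}\label{sys}
\begin{cases}
-\Delta u=f(v)\quad&\mbox{in }\Omega\,,\\
-\Delta v=g(u)\quad&\mbox{in }\Omega\,,\\
u=v=0\quad&\mbox{on }\partial\Omega\,,
\end{cases}
\end{equation}
where $\Omega\subset\R^2$ is a bounded domain with smooth boundary. The question is whether all solutions obey a common $L^\infty$ bound, which is the main ingredient of existence proofs by degree theory. For subcritical polynomial growths such bounds are classical in any dimension, see \cite{GS,dFLN} for equations and \cite{CdFM} for systems.

In the plane, the reference growth is the exponential one, as was shown by Brezis and Merle \cite{BM}. Their scalar theory was carried over to the $N$-Laplacian in \cite{LRU,Rom} and to higher-order operators in \cite{MR}, see also the recent \cite{dOSS}. For \eqref{sys}, de Figueiredo, do \'O and Ruf \cite{dFdOR} obtained a priori bounds which, for the model growths
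\begin{equation}\label{model}
f(t)\sim\e^{t^\alpha},\qquad g(t)\sim\e^{t^\beta},\qquad\alpha,\beta>0\,,
\end{equation}
apply if $\alpha+\beta<2$ or $\alpha=\beta=1$. They left open the rest of the line $\alpha+\beta=2$.

When $\Omega$ is a disc, this problem was solved by Baldelli, Mancini and Romani \cite{BMR} for a large class of nonlinearities. Their proof, the only one we know of, starts from the $L^1$ bounds of \cite{dFdOR} and rescales the two components with parameters linked by an implicit equation. Three regimes are then excluded. One of them requires the mass identity for entire solutions of Liouville systems \cite{CSW} and a study of limit measures. Another splits into several subcases and calls for additional conditions on $f$ and $g$.

Our purpose is to replace this analysis with two inequalities: a concave function lies below its tangents and above its chords.

\subsection{Assumptions and main results}

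The standing assumptions of \cite{BMR} are the following, where $t_0>0$ and all limits are taken as $t\to+\infty$:
\begin{enumerate}
\item[$(H_1)$] $f,g\in C^1([0,+\infty))\cap C^2((t_0,+\infty))$ are positive in $(0,+\infty)$ and tend to $+\infty$;
\item[$(H_2)$] $f'$ and $g'$ are positive in $(0,+\infty)$;
\item[$(H_3)$] $(f/f')'\to0$ and $(g'/g)'\to0$;
\item[$(H_b)$] $(f'/f)(g'/g)\to b\in(0,+\infty)$.
\end{enumerate}
Two cases are considered there, called \textit{Liouville} and \textit{non-Liouville}, respectively:
\begin{gather}
\frac{f'}f\to p\in(0,+\infty)\quad\mbox{and}\quad\frac{g'}g\to q\in(0,+\infty)\,,\tag{$L$}\label{L}\\
\frac{f'}f\to0\quad\mbox{and}\quad\frac{g'}g\to+\infty\,.\tag{$NL$}\label{NL}
\end{gather}
The second one comes with further conditions for $t>t_0$:
\begin{enumerate}
\item[$(H_4)$] $f/f'$ and $g'/g$ are nondecreasing;
\item[$(H_5)$] $tf'(t)/f(t)$ is increasing and $g'(t)/(tg(t))$ is decreasing;
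\item[$(H_6)$] $tf'(t)/f(t)\geq a(\log t)^2$ for some $a>1$;
\item[$(H_6')$] $tf'(t)/f(t)\geq a\big(\log\log\int_0^tf\big)^2$ for some $a>1$.
\end{enumerate}

\begin{thm}[\cite{BMR}, Theorem 1.1]\label{Thm_BMR}
Let $\Omega=B_1(0)$ and let $(H_1)$--$(H_3)$ and $(H_b)$ hold. Suppose also either \eqref{L}, or \eqref{NL} together with $(H_4)$, $(H_5)$ and one of $(H_6)$, $(H_6')$. Then there is $C>0$ such that every solution of \eqref{sys} satisfies
\begin{equation}\label{bound}
\|u\|_\infty\leq C\qquad\mbox{and}\qquad\|v\|_\infty\leq C\,.
\end{equation}
\end{thm}

Our proof uses much less. The only standing assumption is
\begin{enumerate}
\item[$(A)$] $f,g\in C^1([0,+\infty))$ are nondecreasing, positive in $(0,+\infty)$, and superlinear, that is, $f(t)/t\to+\infty$ and $g(t)/t\to+\infty$,
\end{enumerate}
and the whole non-Liouville setting is replaced by the subexponential growth of $f$ alone:
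\begin{equation}\tag{$S$}\label{S}
\frac{\log f(t)}t\to0\,.
\end{equation}

\begin{thm}\label{Thm_disc}
Let $\Omega=B_1(0)$. Assume $(A)$ and either \eqref{S} or \eqref{L}. Then there is $C>0$ such that every solution of \eqref{sys} satisfies \eqref{bound}.
\end{thm}

This statement contains Theorem \ref{Thm_BMR}, see Lemma \ref{Lem_ass}. Since \eqref{S} sets no upper limit on $g$, it covers \eqref{model} with $\alpha<1$ and \textit{any} $\beta>0$. It also shows that $(H_6)$ and $(H_6')$ can be removed, which answers the third question in \cite[Section 6]{BMR}.

Here is the idea. As a function of $s=\log(1/|x|)$, the component $v$ is concave and vanishes at $s=0$, where its slope is bounded a priori. Under \eqref{S}, the \textit{tangent} at $s=0$ gives $f(v)\leq C/|x|$, and this bounds $u$. Under \eqref{L}, up to exchanging the components, $v$ is within $1/4$ of its maximum $M$ at $s=\frac12\log f(M)$. The \textit{chord} through this point gives a lower bound for $\int_\Omega f(v)$ which diverges with $M$, and this bounds $M$.

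Several of these ingredients have a history. The logarithmic variable is a classical tool for planar radial problems, see Moser \cite{Moser} and Atkinson and Peletier \cite{AP}. The tangent estimate is a radial form of the Brezis--Merle inequality, and growth conditions on only one nonlinearity appear in the regularity result \cite[Theorem 1.1]{dFdOR} and in \cite[Theorem 2.3]{GTV}. The chord estimate is a quantitative version of the observation, going back to \cite{BM} and used in \cite{BMR}, that a large logarithmic singularity of $v$ makes $f(v)$ nonintegrable. The closest method we know is that of Kamburov and Sirakov \cite{KS1,KS2} for Lane--Emden problems with large exponents. They too avoid limit profiles, by showing that a solution stays near its maximum on a small ball, and they conclude with Green's formula.

\vskip0.2truecm
Without symmetry, the chord becomes a harmonic barrier in an annulus. This gives the extension to general domains which is the object of the second question in \cite[Section 6]{BMR}.

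\begin{thm}\label{Thm_domain}
Theorem \ref{Thm_disc} holds in every smooth bounded domain $\Omega\subset\R^2$.
\end{thm}

Theorems \ref{Thm_BMR} and \ref{Thm_disc} are proved in Sections \ref{Sec_prel} and \ref{Sec_proof}. Section \ref{Sec_domain} and the Appendix are needed only for Theorem \ref{Thm_domain}.

\medskip
\noindent\textbf{Notation.} We write $B_R(x)$ for the open disc with centre $x$ and radius $R$, and $\|\cdot\|_r$ for the norm of $L^r(\Omega)$. Unless otherwise stated, constants depend on $f$, $g$ and $\Omega$, but not on the solution.

\section{Preliminary results}\label{Sec_prel}

\subsection{Regularity and symmetry}
Besides standard linear theory, we quote two classical results. In the disc, the first one serves only to show that distributional solutions are classical.

\begin{lemma}[\cite{BM}, Theorem 1 and Corollary 1]\label{Lem_BM}
Let $-\Delta w=h$ in $\Omega$ and $w=0$ on $\partial\Omega$, with $\|h\|_1\leq\Lambda$. Then $\e^{k|w|}\in L^1(\Omega)$ for all $k>0$, and
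$$\int_\Omega\e^{2\pi|w|/\Lambda}\dd x\leq2\pi\,({\rm diam}\,\Omega)^2.$$
\end{lemma}

\begin{lemma}[\cite{Troy}, Theorem 1]\label{Lem_Troy}
Let $\Omega=B_1(0)$ and let $f,g$ be nondecreasing and of class $C^1$. If $u,v\in C^2(\overline\Omega)$ are positive in $\Omega$ and solve \eqref{sys}, then they are radially symmetric.
\end{lemma}

Solutions may be understood in the distributional sense: $u,v\geq0$, the functions $u,v,f(v),g(u)$ belong to $L^1(\Omega)$, and the equations are tested with functions in $C^2(\overline\Omega)$ vanishing on $\partial\Omega$. Indeed, both \eqref{S} and \eqref{L} give $f(t)\leq C\e^{kt}$ for some $k>0$, so $f(v)\in L^2(\Omega)$ by Lemma \ref{Lem_BM}. Then $u$ is bounded, hence so are $g(u)$ and $v$, and $u,v\in C^2(\overline\Omega)$ by elliptic regularity. By $(A)$ and the strong maximum principle, either $u\equiv v\equiv0$ or both components are positive. It is therefore enough to consider positive classical solutions.

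\subsection{Consequences of the assumptions}

\begin{lemma}\label{Lem_ass}
The assumptions of Theorem \ref{Thm_BMR} imply those of Theorem \ref{Thm_disc}.
\end{lemma}
\begin{proof}
If $h'/h\to\ell\in[0,+\infty]$, then $t^{-1}\log h(t)\to\ell$. Hence \eqref{L} implies that $f$ and $g$ are superlinear, while \eqref{NL} implies \eqref{S} and that $g$ is superlinear. In the latter case, $(f/f')'\to0$ gives $0<f(t)/f'(t)\leq t/2$ for large $t$. Thus $f(t)/t^2$ is eventually nondecreasing, and $f$ is superlinear too. The rest of $(A)$ is contained in $(H_1)$ and $(H_2)$.
\end{proof}

The next calculus lemma is all that we use of \eqref{L}.

\begin{lemma}\label{Lem_I}
Suppose $f'/f\to p\in(0,+\infty)$ and fix $a>0$. For $M>a$ with $f(M)>1$, set
$$T:=\frac12\log f(M)\qquad\mbox{and}\qquad I_a(M):=\int_0^T\e^{-2s}f\Big(\frac{M-a}T\,s\Big)\dd s\,.$$
Then $I_a(M)\to+\infty$ as $M\to+\infty$.
\end{lemma}
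\begin{proof}
Since $\e^{2T}=f(M)$, the substitution $s=T-\sigma$ gives
$$I_a(M)=\int_0^T\e^{2\sigma}\,\frac{f(M-d)}{f(M)}\dd\sigma\,,\qquad\mbox{where}\quad d:=a+\frac{M-a}T\,\sigma\,.$$
Fix $\sigma\geq0$ and let $M\to+\infty$. Then $T/M\to p/2$, so $T\to+\infty$ and $d\to a+2\sigma/p$. Therefore
$$\e^{2\sigma}\,\frac{f(M-d)}{f(M)}=\exp\Big(2\sigma-\int_{M-d}^M\frac{f'}f(t)\dd t\Big)\to\e^{-pa}.$$
By Fatou's lemma, $\liminf_{M\to+\infty}I_a(M)\geq\int_0^{+\infty}\e^{-pa}\dd\sigma=+\infty$.
\end{proof}

\section{The concavity argument: Proof of Theorems \ref{Thm_BMR} and \ref{Thm_disc}}\label{Sec_proof}

Let $(u,v)$ be a positive solution in $B_1(0)$. It is radial by Lemma \ref{Lem_Troy}, and we set
$$U(s):=u(\e^{-s})\,,\qquad V(s):=v(\e^{-s})\,,\qquad s\geq0\,.$$
Integrating $-(ru')'=rf(v)$ and $-(rv')'=rg(u)$ over $(0,\e^{-s})$, we find
\begin{equation}\label{UV}
U'(s)=\int_s^{+\infty}\e^{-2\sigma}f(V(\sigma))\dd\sigma\,,\qquad V'(s)=\int_s^{+\infty}\e^{-2\sigma}g(U(\sigma))\dd\sigma\,.
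\end{equation}
Thus $U$ and $V$ are concave, and they increase from $U(0)=V(0)=0$ to $\|u\|_\infty$ and $\|v\|_\infty$, respectively. Using $f(V)\leq f(\|v\|_\infty)$ and $g(U)\leq g(\|u\|_\infty)$ in \eqref{UV} and integrating over $(s,+\infty)$, we also get
\begin{equation}\label{tail}
\|u\|_\infty-U(s)\leq\tfrac14\,\e^{-2s}f(\|v\|_\infty)\,,\qquad\|v\|_\infty-V(s)\leq\tfrac14\,\e^{-2s}g(\|u\|_\infty)\,.
\end{equation}

\subsection{The mass bound}
By concavity and \eqref{UV},
$$\e^2U(1)\geq\e^2U'(1)=\int_0^{+\infty}\e^{-2\sigma}f(V(\sigma+1))\dd\sigma\,.$$
As $f(V)$ is nondecreasing, the last integral is at least $U'(0)$, and also at least $\frac12f(V(1))$. In the same way, $\e^2V(1)$ is at least $V'(0)$ and at least $\frac12g(U(1))$. By superlinearity, there is $\Lambda>0$ such that $f(t),g(t)\geq4\e^2t-\Lambda$ for all $t\geq0$. Hence $X:=\e^2(U(1)+V(1))$ satisfies
$$X\geq\tfrac12f(V(1))+\tfrac12g(U(1))\geq2X-\Lambda\,,$$
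and consequently
\begin{equation}\label{mass}
U'(0)+V'(0)\leq X\leq\Lambda\,.
\end{equation}

\subsection{The subexponential case}
Assume \eqref{S}, and choose $K$ such that $f(t)\leq K\e^{t/\Lambda}$ for all $t\geq0$. Since $V$ lies below its tangent at $0$, \eqref{mass} gives $V(s)\leq\Lambda s$, so that $f(V(s))\leq K\e^s$. Then $U'(s)\leq K\e^{-s}$ by \eqref{UV}, whence $\|u\|_\infty\leq K$. Finally, \eqref{tail} with $s=0$ gives $\|v\|_\infty\leq g(K)/4$.

\subsection{The Liouville case}
Assume \eqref{L}. The assumptions are now symmetric in $f$ and $g$, so it suffices to bound the solutions for which
$$g(\|u\|_\infty)\leq f(M)\,,\qquad\mbox{where}\quad M:=\|v\|_\infty\,.$$
Since $\|u\|_\infty\leq f(M)/4$ by \eqref{tail}, we only have to bound $M$, and we may suppose $M>1/4$ and $f(M)>1$. Let $T:=\frac12\log f(M)$. Then \eqref{tail} gives $V(T)\geq M-1/4$. Since $V$ lies above its chord,
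$$V(s)\geq\frac{M-1/4}T\,s\qquad\mbox{for }0\leq s\leq T\,.$$
Inserting this in \eqref{UV} and recalling \eqref{mass}, we obtain
$$\Lambda\geq U'(0)\geq\int_0^T\e^{-2s}f(V(s))\dd s\geq I_{1/4}(M)\,.$$
By Lemma \ref{Lem_I}, $M$ is bounded by a constant depending only on $f$ and $\Lambda$. This proves Theorem \ref{Thm_disc} and, by Lemma \ref{Lem_ass}, Theorem \ref{Thm_BMR}.\qed

\begin{remark}
The slope of the chord tends to $2/p$. Letting $M\to+\infty$ at fixed $x$ would only give $\liminf v(x)\geq\frac2p\log\frac1{|x|}$. This is compatible with a bound on $\int_\Omega f(v)$, for instance if $f(t)=\e^{pt}/t^2$ for large $t$. In \cite{BMR} a strictly larger coefficient is obtained from the limit Liouville system. Lemma \ref{Lem_I} shows that the borderline slope is enough if one looks at the other end of the chord, where the argument of $f$ stays at a bounded distance from $M$.
\end{remark}

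\section{General domains: Proof of Theorem \ref{Thm_domain}}\label{Sec_domain}

Let $n(z)$ be the inner unit normal at $z\in\partial\Omega$. Near the boundary we rely on a well-known consequence of the moving plane method and the Kelvin transform, see \cite{dFLN} and, for systems, \cite{dFdOR,KS2}. The form we need is proved in the Appendix.

\begin{lemma}\label{Lem_boundary}
Assume $(A)$. There is $\delta>0$, depending only on $\Omega$, such that for every positive solution of \eqref{sys} and every $z\in\partial\Omega$, both $u(z+sn(z))$ and $v(z+sn(z))$ are nondecreasing in $s\in[0,2\delta]$.
\end{lemma}

Decreasing $\delta$, we may suppose that $(z,s)\mapsto z+sn(z)$ is a diffeomorphism from $\partial\Omega\times[0,2\delta]$ onto a collar of $\partial\Omega$, that $s$ is the distance to $\partial\Omega$ there, and that the Jacobian lies in $[\frac12,2]$. A dilation of $\Omega$ multiplies $f$ and $g$ by a constant and preserves our assumptions, so we take $\delta=1$.

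Let $(u,v)$ be a positive solution and $\Omega':=\{x\in\Omega:{\rm dist}(x,\partial\Omega)\geq1\}$. By Lemma \ref{Lem_boundary}, each of $u$ and $v$ attains its maximum in $\Omega'$. Moreover, comparing the values of $W:=f(v)+g(u)$ at $(z,s)$ and $(z,s+1)$, we get $\int_\Omega W\leq5\int_{\Omega'}W$. If $(\lambda_1,\phi_1)$ is the first Dirichlet eigenpair of $-\Delta$, with $\phi_1>0$, then superlinearity gives
$$\int_\Omega W\phi_1\dd x=\lambda_1\int_\Omega(u+v)\phi_1\dd x\leq\frac12\int_\Omega W\phi_1\dd x+C\,.$$
As $\min_{\Omega'}\phi_1>0$, there is a constant $\Lambda$ such that
\begin{equation}\label{mass2}
\int_\Omega\big(f(v)+g(u)\big)\dd x\leq\Lambda\,.
\end{equation}

Under \eqref{S} we have $f(t)^2\leq C\e^{2\pi t/\Lambda}$, so $\|f(v)\|_2\leq C$ by \eqref{mass2} and Lemma \ref{Lem_BM}. Elliptic estimates then bound $\|u\|_\infty$, and in turn $\|v\|_\infty$.

Under \eqref{L}, as before, it suffices to bound $M:=\|v\|_\infty$ when $g(\|u\|_\infty)\leq f(M)$, and we may suppose $M>3$ and $f(M)>4$. After a translation, $v(0)=M$ and $B_1(0)\subset\Omega$. Set $T:=\frac12\log f(M)$ and $\rho:=\e^{-T}<\frac12$, so that $0\leq-\Delta v\leq\rho^{-2}$. Let $h$ be the harmonic function in $B_{2\rho}(0)$ which equals $v$ on $\partial B_{2\rho}(0)$. By the maximum principle,
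$$h\leq v\leq h+1-\frac{|x|^2}{4\rho^2}\qquad\mbox{in }B_{2\rho}(0)\,.$$
Hence $M-h$ is harmonic, nonnegative, and at most $1$ at the origin. Harnack's inequality gives $M-h\leq3$, and so $v\geq M-3$, for $|x|\leq\rho$ (compare \cite{KS1,KS2}). Since $v$ is nonnegative and superharmonic, it follows that
$$v(x)\geq\frac{M-3}T\,\log\frac1{|x|}\qquad\mbox{for }\rho\leq|x|\leq1\,.$$
Integrating $f(v)$ over this annulus and using \eqref{mass2}, we find $2\pi I_3(M)\leq\Lambda$. Lemma \ref{Lem_I} concludes the proof.\qed

\section{Open problems}

Two natural situations are not covered by the arguments above.
\begin{enumerate}
\item Does \eqref{bound} hold under $(A)$ if $f'/f\to p\in(0,+\infty)$ and $g$ is arbitrary? Our proof bounds the solutions with $g(\|u\|_\infty)\leq f(\|v\|_\infty)$, but for the remaining ones it needs information on $g$.
\item For the growths \eqref{model} with $\alpha,\beta>1$, are classical solutions uniformly bounded in the whole Trudinger--Moser subcritical range $\frac1\alpha+\frac1\beta>1$?
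\end{enumerate}

\section*{Appendix}

We combine the Kelvin transform argument of \cite{dFLN} with the moving plane method in the form given by Berestycki and Nirenberg \cite{BN}.

\begin{proof}[Proof of Lemma \ref{Lem_boundary}]
After a dilation, every point of $\partial\Omega$ is touched by an exterior disc of radius $1$. Fix $z\in\partial\Omega$, and choose coordinates in which this disc is $B_1(0)$ and $z=n(z)=(1,0)$. The inversion $x\mapsto x/|x|^2$ maps $\Omega$ onto a domain $D\subset B_1(0)$ with $0\notin\overline D$. The functions $u^*(y):=u(y/|y|^2)$ and $v^*(y):=v(y/|y|^2)$ vanish on $\partial D$ and satisfy
$$-\Delta u^*=|y|^{-4}f(v^*)\,,\qquad-\Delta v^*=|y|^{-4}g(u^*)\qquad\mbox{in }D\,.$$
As $\partial\Omega$ is smooth and compact, there is $\eta\in(0,1)$, independent of $z$, such that in the square $Q:=\{|y_1-1|<\eta,\ |y_2|<\eta\}$ the set $D$ is a subgraph $\{y_1<\psi(y_2)\}$ with $\psi(0)=1$.

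Let $\lambda_0:=1-\eta^2/4$. For $\lambda\in[\lambda_0,1)$ define $\Sigma_\lambda:=D\cap\{y_1>\lambda\}$ and $y^\lambda:=(2\lambda-y_1,y_2)$. Since $D\subset B_1(0)$, both $\overline{\Sigma_\lambda}$ and its reflection lie in $Q$. Hence $y^\lambda\in D$ and $|y^\lambda|\leq|y|$ whenever $y\in\overline{\Sigma_\lambda}$ and $y_1>\lambda$. The functions
$$w_1(y):=u^*(y^\lambda)-u^*(y)\,,\qquad w_2(y):=v^*(y^\lambda)-v^*(y)$$
are therefore nonnegative on $\partial\Sigma_\lambda$ and positive on $\partial\Sigma_\lambda\cap\{y_1>\lambda\}$. By $(A)$, they satisfy
$$-\Delta w_1\geq c_1(y)w_2\,,\qquad-\Delta w_2\geq c_2(y)w_1\qquad\mbox{in }\Sigma_\lambda\,,$$
with $0\leq c_1,c_2\leq\kappa$, where $\kappa$ may depend on the solution but not on $\lambda$. Let $N_\lambda:=\{y\in\Sigma_\lambda:\min(w_1,w_2)<0\}$. Testing with the negative parts $w_i^-$ and applying Poincar\'e's inequality, we get
$$\sum_{i=1}^2\int_{\Sigma_\lambda}|\nabla w_i^-|^2\leq2\kappa\int_{\Sigma_\lambda}w_1^-w_2^-\leq C\kappa\,|N_\lambda|\sum_{i=1}^2\int_{\Sigma_\lambda}|\nabla w_i^-|^2.$$
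Thus $N_\lambda$ is empty as soon as $C\kappa|N_\lambda|<1$.

It follows that $E:=\{\lambda\in[\lambda_0,1):N_\lambda=\emptyset\}$ contains all $\lambda$ close to $1$. By continuity, $E$ is closed in $[\lambda_0,1)$. If $\lambda\in E$, then $w_1$ and $w_2$ are nonnegative and superharmonic, and they are positive somewhere on the boundary of each component of $\Sigma_\lambda$. So they are positive in $\Sigma_\lambda$, which implies $|N_\mu|\to0$ as $\mu\to\lambda$. Hence $E$ is also open, and $E=[\lambda_0,1)$.

In particular, $u^*(y_1,0)$ and $v^*(y_1,0)$ are nonincreasing in $y_1\in[\lambda_0,1]$. Undoing the inversion, this is the claim with $2\delta=1/\lambda_0-1$.
\end{proof}

\end{document}
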